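\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ga}{\mathfrak a}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\bc}{\mathbf c}
\newcommand{\oX}{\overline X}
\newcommand{\oXi}{\overline\Xi}
\newcommand{\oB}{\overline B}
\newcommand{\oV}{\overline V}
\newcommand{\oa}{\overline{\mathfrak a}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title[Plancherel Formulas and Radon Transforms]{Plancherel Formulas and Radon Transforms for Direct Limits of Symmetric Spaces}
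\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop $L^2$ harmonic analysis for the classical direct limits of noncompact-type Riemannian symmetric spaces of infinite rank. On projective limits of the symmetric spaces and of their horocycle spaces, we construct ergodic quasi-invariant measures for which both regular representations are the same multiplicity-free direct integral of irreducible unitary principal series. For a second family of measures, Helgason's unitary Radon transforms converge strongly to an isometric intertwining operator, whose range and inverse we determine. We also decompose the representations attached to all quasi-invariant measures with independent increments. Finally, we show that spherical and conical representations do not occur for any quasi-invariant measure. This answers, in infinite rank, the questions on harmonic analysis posed by Dawson and \'Olafsson.
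\end{abstract}

\maketitle

\section{Introduction}

Analysis on a noncompact-type Riemannian symmetric space $X=G/K$ rests on two theorems of Harish-Chandra and Helgason. The Plancherel formula writes $L^2(X)$ as a multiplicity-free direct integral of irreducible principal series. The Radon transform, corrected by the $\bc$-function, embeds $L^2(X)$ isometrically into $L^2(\Xi)$, where $\Xi=G/MN$ is the space of horocycles. Our aim is to prove theorems of both kinds for direct limits $G_\infty/K_\infty$ of infinite rank.

Such a limit has no invariant measure. For spaces of compact type, the remedy is to pass to a projective limit on which the direct-limit group still acts. This was done by Pickrell \cite{Pi} and Neretin \cite{Ne}, and it led to the harmonic analysis on $\mathrm U(\infty)$ of Olshanski and Borodin \cite{Ol,BO}.

Much less is known for spaces of noncompact type. Sinton \cite{Si} introduced projective limits attached to chains of Levi factors, and studied a spherical transform of measures and a heat kernel on them. Hilgert and \'Olafsson \cite{HO} defined a Radon transform on spaces of regular functions. Wolf \cite{W1,W2} constructed principal series for direct-limit groups, first as direct limits and then on locally convex spaces by using invariant means. Dawson and \'Olafsson \cite{DO} classified the conical representations which are unitary on the compact-type side, as a first step toward a Radon transform. In \cite[Section~7]{DO} they ask for quasi-invariant measures on projective limits $\oX$ and $\oXi$, for the decomposition of $L^2(\oX)$ and $L^2(\oXi)$ into irreducible representations, and for a Radon transform between these Hilbert spaces. They also ask whether the components are spherical and conical, respectively.

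We answer these questions for all of the classical direct systems of infinite rank. There is no distinguished measure class on $\oX$ or $\oXi$, and the answers depend on the class. We treat three families.

The first consists of the measures with \emph{independent increments}, which include the direct analogues of the measures used in the compact case. We determine which of them are quasi-invariant. Each such measure on the limit of the flag manifolds gives unitary principal series $\pi_\lambda$, $\lambda\in\ga_\infty^*$, and these are all irreducible and pairwise inequivalent (Theorem~\ref{irreducible}). This decomposes $L^2(\oXi)$. On the other hand $L^2(\oX)$ is itself irreducible, and there is no Radon transform. Thus the scheme which works for compact type has to be changed.

For the second family we obtain
\[
L^2(\oX)\;\cong\;L^2(\oXi)\;\cong\;\int^\oplus_{\ga_\infty^*}\pi_\lambda\,d\sigma(\lambda),
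\]
a multiplicity-free decomposition into irreducible principal series with a Gaussian Plancherel measure $\sigma$ (Theorem~\ref{plancherel}). The first equivalence is a limit of weighted averages over finite-dimensional horocycles. These averages concentrate, and in the limit they are evaluations at a point.

For the third family, Helgason's own transforms, with their Haar measures and $\bc$-functions, converge strongly after a spectral cutoff. The limit maps $L^2(\oX)$ unitarily onto the part of $L^2(\oXi)$ whose spectrum lies in a fundamental domain for the infinite Weyl group (Theorem~\ref{radon}). The principal series which occur here are reducible, and we prove that this holds for every measure of the kind which that construction requires (Theorem~\ref{reducible}). Finally, the question about spherical and conical components has a negative answer for all quasi-invariant measures (Theorem~\ref{nospherical}).

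Several of our methods have precedents. Proving irreducibility by approximating multiplication operators is the approach of Kosyak \cite{Ko,KM}, who treats Gaussian measures on triangular groups and on spaces of finitely many rows. Our approximations come from Lemma~\ref{covariant}, which needs no formula for the measure and uses a polar decomposition in the manner of Duflo and Moore \cite{DM}. The comparison of $X$ with $\Xi$ at infinity is the idea behind Bernstein morphisms; see \cite{KKS}. The compactness argument in Theorem~\ref{reducible} comes from Zimmer's theory of amenable actions \cite{Zi}.

The paper is organized as follows. Section~2 recalls the finite-dimensional theory. Section~3 defines the projective limits and the principal series and proves two lemmas which are used throughout. Sections 4, 5 and 6 treat the three families of measures, and Section~7 contains the two negative results. Section~8 lists some open questions. A case-by-case construction of fundamental domains is left to the appendix.

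\section{Finite-Dimensional Symmetric Spaces and Horocycle Spaces}

Our references for this section are \cite{He1,He2}.

\subsection{Basic Definitions}\label{basic}
Let $G=KAN$ be a connected noncompact simple Lie group with finite center, with Cartan involution $\theta$, Weyl group $W$ and half-sum of positive roots $\rho$. Put $M=Z_K(A)$, $V=\theta(N)$, $P=MAN$ and $P^-=MAV$. We write
\[
X=G/K,\qquad \Xi=G/MN,\qquad B=G/P,
\]
with base points $x_o$, $\xi_o$, $b_o$. Let $b_o^-\in B$ be the point fixed by $P^-$.

We use the following standard facts about $B$ (see \cite{Fu} and \cite[Chapter~4]{Zi}). The groups $K$, $P$ and $P^-$ are amenable, and each fixes exactly one probability measure on $B$. For $P$ and $P^-$ it is the point mass at $b_o$ and $b_o^-$, respectively. The $K$-invariant measure $\omega_K$ has stabilizer $K$, and a function $h\in C(B)$ is determined by its Poisson integral $g\mapsto\int h(gb)\,d\omega_K(b)$.

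For $x\in X$ define $\mathsf a(x)\in\ga$ by $x\in Ne^{\mathsf a(x)}x_o$, and put $e_\lambda(x)=e^{(\rho-i\lambda)(\mathsf a(x))}$. Harish-Chandra's $\bc$-function is given by
\begin{equation}\label{cfunction}
\bc(-\lambda)=\int_V e_\lambda(vx_o)\,dv\qquad(\operatorname{Im}\lambda\in\ga^*_+),
\end{equation}
where $dv$ is normalized so that the integral is $1$ at $\lambda=i\rho$. The function $\bc(-\lambda)^{-1}$ is holomorphic and polynomially bounded on the closure of this tube \cite[Chapter~IV, Proposition~7.2]{He1}. We put $dn=\theta(dv)$.

The map $(v,H)\mapsto ve^Hx_o$ is a diffeomorphism of $V\times\ga$ onto $X$, and $(v,H)\mapsto ve^H\xi_o$ is a diffeomorphism onto a conull open subset of $\Xi$. In both cases the invariant measure is $e^{2\rho(H)}dv\,dH$. Multiplying functions by $e^{\rho(H)}$, we identify \emph{both} $L^2(X)$ and $L^2(\Xi)$ with $L^2(V\times\ga)$. On this space put
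\[
(\Gamma_Z\phi)(v,H)=\phi(v,H-Z),\qquad \widehat\phi(v,\lambda)=\int_\ga\phi(v,H)e^{-i\lambda(H)}\,dH .
\]
For a Borel set $D\subseteq\ga^*$, let $\Pi(D)$ be the projection which multiplies $\widehat\phi$ by $1_D$. The operators $\Gamma_Z$ and $\Pi(D)$ commute with the action of $G$ on $L^2(\Xi)$.

\subsection{The Unitary Radon Transform}
The Radon transform of $f\in C_c^\infty(X)$ is the function $g\xi_o\mapsto\int_Nf(gnx_o)\,dn$. We follow it by the Fourier multiplier $\bc(-\lambda)^{-1}$ and call the result $\cR f$. Thus
\begin{equation}\label{defR}
\widehat{\cR f}(v,\lambda)=\bc(-\lambda)^{-1}\int_Xf(vx)e_\lambda(x)\,dx .
\end{equation}

\begin{theorem}[Helgason]\label{helgason}
If $D$ is a Borel fundamental domain for $W$ in $\ga^*$, then $\Pi(D)\cR$ extends to a unitary intertwining operator from $L^2(X)$ onto $\Pi(D)L^2(\Xi)$.
\end{theorem}

For the positive chamber this is the Plancherel theorem of \cite[Chapter~III, \S1]{He2}; see also \cite{BDM}. The general case follows because the values of \eqref{defR} at $\lambda$ and $w\lambda$ are related by a unitary intertwining operator of principal series.

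Any Borel set $D$ whose $W$-translates are disjoint lies in a fundamental domain, and in that domain we may exchange $D$ for $wD$. For such $D$ the theorem therefore gives
\begin{equation}\label{identities}
\Pi(D)\cR\cR^*\Pi(D)=\Pi(D),\qquad \cR^*\Pi(wD)\cR=\cR^*\Pi(D)\cR,\qquad \cR^*\cR=|W|.
\end{equation}

\section{Projective Limits and Principal Series}

From now on, $\{G_n/K_n\}$ is any of the direct systems of infinite rank in the table in the appendix of \cite{DO}. Up to finite covers, the groups are
\begin{gather*}
\SL(n,\R),\ \SL(n,\C),\ \SL(n,\mathbb H),\ \SO(2n,\C),\ \SO(2n+1,\C),\ \Sp(n,\C),\\
\Sp(n,\R),\ \SO_0(n,n),\ \mathrm{SU}(n,n),\ \Sp(n,n),\ \SO^*(4n),\ \SO^*(4n+2).
\end{gather*}
We shift the index so that $G_1$ has real rank at least $4$, and put $G_0=\{e\}$. A subscript $n$ marks the objects attached to $G_n$, and a subscript $\infty$ marks their unions. We write $\ga_\infty^*$ for the algebraic dual of $\ga_\infty$. Inner products are normalized so that the inclusions are isometric.

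\subsection{Horospherical Projections}
We use the usual coordinates $e_i$, with $e_j-e_i$ positive for $i<j$. Passing from $G_n$ to $G_{n+1}$ adds one coordinate and one simple root, and $\mathfrak g_n$ is generated by the root spaces of the old simple roots and their negatives. Hence, for $1\le n\le m$, the group $G_n$ is the noncompact simple factor of the Levi subgroup of a parabolic subgroup containing $P_m^-$. Let $V_n^m$ be the unipotent radical of that parabolic subgroup, and let $V_0^m=V_m$. Put
\[
\ga_n^m=\ga_m\ominus\ga_n,\qquad S_n^m=V_n^m\exp\ga_n^m,\qquad S_m=S_0^m=V_mA_m .
\]
The group $G_n$ centralizes $\ga_n^m$ and normalizes $V_n^m$, preserving its Haar measure. We have $V_m=V_n^m\rtimes V_n$ and $S_m=S_n^m\rtimes S_n$.

Multiplication gives a diffeomorphism $S_n^m\times X_n\to X_m$, and open embeddings with conull image $S_n^m\times\Xi_n\to\Xi_m$ and $V_n^m\times B_n\to B_m$. In each case we denote the projection onto the second factor by $p_n$. It is a $G_n$-equivariant retraction, and it is invariant under $S_n^m$.

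\begin{definition}
For $Y=X$, $\Xi$ or $B$, the \textbf{projective limit} $\overline Y$ is the space of sequences $y_m\in Y_m$, defined for all large $m$, such that $p_m(y_{m+1})=y_m$. Sequences which eventually agree are identified. The group $G_\infty$ acts termwise.
\end{definition}

Thus $\oX=\varprojlim X_n$. The proviso about large $m$ only accounts for the null sets on which the other projections are undefined. Put $\oV=\varprojlim V_m$, $\oa=\varprojlim\ga_m$ and $T_n=\varprojlim_m V_n^m$. The coordinates of Section~\ref{basic} identify $\oV\times\oa$ with $\oX$ and with a subset of $\oXi$. Similarly,
\[
\oV=T_n\times V_n\subseteq T_n\times B_n\subseteq\oB ,
\]
and $G_n$ acts diagonally on $T_n\times B_n$, by conjugation on the first factor.

\subsection{Principal Series Representations}
For $g\in G_n$ and almost all $v\in V_n$, define $\eta(g,v)\in\ga_n$ by $gv\in V_nM_ne^{\eta(g,v)}N_n$. For $v\in\oV$, the element $\eta(g,p_m(v))$ is independent of $m\ge n$, and we denote it by $\eta(g,v)$. The action on $\oXi$ is $g(v,H)=(gv,H+\eta(g,v))$.

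\begin{definition}
Let $\beta$ be a $G_\infty$-quasi-invariant probability measure on $\oB$ carried by $\oV$, and let $\chi$ be a unitary representation of $\ga_\infty$ on a separable Hilbert space $E$. We define a unitary representation of $G_\infty$ on $L^2(\beta;E)$ by
\[
\pi^\beta_\chi(g)f(v)=\Big(\frac{d\,g\beta}{d\beta}(v)\Big)^{1/2}\chi\big(\eta(g^{-1},v)\big)f(g^{-1}v).
\]
If $\chi=e^{i\lambda}$ with $\lambda\in\ga_\infty^*$, we write $\pi_\lambda^\beta$ and call it a \textbf{unitary principal series}.
\end{definition}

Let $(H_j)$ and $(H_j')$ be two bases of $\ga_\infty$ which are dual for the inner product. Let $\tau$ be the measure on $\oa$ for which the $\langle H,H_j'\rangle$ are independent centered Gaussians of variance $1$. Let $\sigma$ be the measure on $\ga_\infty^*$ for which the $\lambda(H_j)$ are independent centered Gaussians of variance $1/4$. We call $(\tau,\sigma)$ a \textbf{Gaussian pair}. The measure $\tau$ is quasi-invariant and ergodic under translations by $\ga_\infty$. The tensor product of the one-dimensional Fourier transforms maps $L^2(\tau)$ onto $L^2(\sigma)$ and diagonalizes these translations. Consequently $\beta\times\tau$ is quasi-invariant on $\oXi$, and
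\begin{equation}\label{horocycle}
L^2(\oXi,\beta\times\tau)\cong\int^\oplus_{\ga_\infty^*}\pi_\lambda^\beta\,d\sigma(\lambda).
\end{equation}

\subsection{Two Lemmas on Unipotent Radicals}
If $G_n$ normalizes a group $U$, we put $\iota(g)f(u)=f(g^{-1}ug)$. We write $\ell$ for the left regular representation of $U$ and $\cL(U)$ for the von Neumann algebra which it generates. The first lemma says that a random point of $B_n$ can be read off equivariantly from a large unipotent radical, and also from its group algebra.

\begin{lemma}\label{covariant}
For each $n\ge1$ there is $d_n\ge1$ such that the following hold for $U=V_l^{l+d_n}$, $l\ge n$.
\begin{enumerate}
\item There is a $G_n$-equivariant Borel map $\kappa$ from a conull invariant subset of $U$ to the probability measures on $B_n$.
\item There is a normal positive unital map $\Phi:L^\infty(B_n)\to\cL(U)$ such that $\Phi(gh)=\iota(g)\Phi(h)\iota(g)^{-1}$ for $g\in G_n$.
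\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=V_l^{l+d}$ and $\gamma(\exp Y)=e^{-|Y|^2}$. For $g\in K_ne^HK_n$, a Gaussian integral gives
\[
\langle\iota(g)\gamma,\gamma\rangle=C\prod_\alpha\cosh(\alpha(H))^{-1/2},
\]
where $\alpha$ runs over the roots in $U$, with multiplicity. Each of the $d$ groups $V_j^{j+1}$ has every coordinate function of $\ga_n$ among its weights. The product is therefore $O(e^{-d\max_i|e_i(H)|/2})$. The Haar density of $G_n$ in polar coordinates is $O(e^{2\rho_n(H)})$, so we can choose $d=d_n$ such that $\langle\iota(g)\gamma,\gamma\rangle$ is integrable over $G_n$.

For almost every $u$, the measure $\gamma(g^{-1}ug)\,dg$ is then finite. We normalize it and let $\kappa(u)$ be its image under $g\mapsto gb_o$. This proves (1).

Next let $(\phi_j)$ be an approximate identity in $C_c(U)$. Put $\phi=\sum\epsilon_j\,\phi_j^**\phi_j$, with $\epsilon_j>0$ so small that $\sum\epsilon_j|\phi_j^**\phi_j|\le\gamma$. Then $y=\ell(\phi)$ is positive and injective. Define an operator from $L^2(U)$ to $L^2(G_n;L^2(U))$, on its maximal domain, by
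\[
(Df)(g)=\iota(g)y^{1/2}\iota(g)^{-1}f .
\]
It is closed and injective. It is densely defined, because for $f\in C_c(U)$ we have
\[
\|(Df)(g)\|^2=\int_U\phi(g^{-1}ug)\langle\ell(u)f,f\rangle\,du\le C_f\langle\iota(g)\gamma,\gamma\rangle .
\]
Moreover $D$ commutes with right translations by $U$, and $(D\iota(g_0)f)(g)=\iota(g_0)(Df)(g_0^{-1}g)$. The isometry $J$ in the polar decomposition of $D$ inherits both properties. Put $\Phi(h)=J^*m_hJ$, where $m_h$ is multiplication by $g\mapsto h(gb_o)$. This map is covariant. Since $\Phi(h)$ commutes with right translations, it lies in $\cL(U)$.
\end{proof}

\begin{lemma}\label{reiter}
Let $U$ be a connected unipotent subgroup of some $G_m$ which is normalized by $G_n$, and let $Q=P_n$ or $P_n^-$. There are strictly positive probability densities $\psi_j^2$ on $U$ such that
\[
\|\iota(q)\psi_j-\psi_j\|_2^2\le\|\iota(q)\psi_j^2-\psi_j^2\|_1\longrightarrow0
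\]
uniformly on compact subsets of $Q$. If $U$ is as in Lemma~\ref{covariant}, then the probability measures $\int\kappa(u)\psi_j(u)^2du$ and $h\mapsto\langle\Phi(h)\psi_j,\psi_j\rangle$ converge weakly to the point mass fixed by $Q$.
\end{lemma}

\begin{proof}
Average a fixed positive density over $Q$ against a sequence of asymptotically invariant probability densities on $Q$, which exists by amenability. Every limit point of either sequence of measures on $B_n$ is $Q$-invariant, which gives the last assertion.
\end{proof}

\section{Measures with Independent Increments}

Every element of $S_m$ is uniquely a product $u_0u_1\cdots u_{m-1}$ with $u_l\in S_l^{l+1}$. Left Haar measure is the product of the left Haar measures, and $p_n$ deletes the factors $u_l$ with $l\ge n$. The same holds for $V_m$, with $u_l\in V_l^{l+1}$. Thus a point of $\oX$ or of $\oV$ is a sequence of \textbf{increments} $u_0,u_1,\ldots$. We treat the two cases together, writing $Q_n=K_n$ for $\oX$ and $Q_n=P_n$ for $\oV\subseteq\oB$.

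\begin{definition}
A probability measure on $\oX$ or $\oV$ has \textbf{independent increments} if the $u_l$ are independent and each has a strictly positive density $\psi_l^2$, where $\psi_l>0$, with respect to left Haar measure.
\end{definition}

\begin{lemma}\label{kakutani}
A measure with independent increments is $G_\infty$-quasi-invariant if and only if
\begin{equation}\label{criterion}
\sum_{l\ge n}\|\iota(q)\psi_l-\psi_l\|_2^2<\infty\qquad\text{for all $n$ and all } q\in Q_n .
\end{equation}
Such measures exist on both $\oX$ and $\oV$.
\end{lemma}

\begin{proof}
For $g\in G_n$ write $gu_0\cdots u_{n-1}=u_0'\cdots u_{n-1}'q$ with $q\in Q_n$. Then $g$ replaces the first $n$ increments by the $u_l'$ and conjugates the others by $q$. By Kakutani's theorem \cite{Ka}, conjugation by $q$ preserves the class of the law of $(u_l)_{l\ge n}$ exactly when the series \eqref{criterion} converges. This proves sufficiency. Conversely, quasi-invariance and Fubini's theorem imply convergence for almost all $q$. The elements for which the series converges form a Borel subgroup, and a conull subgroup is the whole group.

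On $\oX$ we may take each $\psi_l$ to be $K_l$-invariant. On $\oV$ we use Lemma~\ref{reiter} to make the $l$th term less than $2^{-l}$ on a compact subset of $P_l$, where these compact sets increase to $P_\infty$.
\end{proof}

If each $\psi_l$ is $K_l$-invariant, then the Radon--Nikodym derivative of $g\in G_n$ depends only on the projection to $X_n$, just as for the measures of \cite{Pi,Ol}.

\begin{theorem}\label{irreducible}
Let $\mu,\mu'$ on $\oX$ and $\beta,\beta'$ on $\oV$ be quasi-invariant measures with independent increments.
\begin{enumerate}
\item $L^2(\oX,\mu)$ is irreducible. It is equivalent to $L^2(\oX,\mu')$ if and only if $\mu\sim\mu'$.
\item For every $\lambda\in\ga_\infty^*$, the representation $\pi_\lambda^\beta$ is irreducible, and remains so on $V_\infty$. It is equivalent to $\pi_{\lambda'}^{\beta'}$ if and only if $\beta\sim\beta'$ and $\lambda=\lambda'$.
\end{enumerate}
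\end{theorem}

\begin{proof}
We use the notation of (1); for (2), replace each $S$ by $V$. Fix $n\ge1$ and $h\in C(B_n)$. For $l\ge n$ put $m=l+d_l$ and $U=V_l^m$, and let $\Phi$ be given by Lemma~\ref{covariant} for the group $G_l$. Multiplication by $\psi_0\cdots\psi_{m-1}$ identifies the representation space with
\[
L^2(S_l)\otimes L^2(S_l^m)\otimes L^2(\text{law of }u_m,u_{m+1},\ldots).
\]
An element $u\in U$ acts by $(s,t)\mapsto(s,s^{-1}us\,t)$ on $S_l\times S_l^m$ and fixes the later increments. Now $L^2(S_l^m)$ is a multiple of $L^2(U)$, both for left translations by $U$ and for $\iota(G_l)$. The action of $U$ therefore extends to a normal representation of $\cL(U)$, in which $y$ acts over the point $s\in S_l$ by $\iota(s)^{-1}y\,\iota(s)$.

Let $Y_l$ be the image of $\Phi(h\circ p_n)$. Put $s_n=u_0\cdots u_{n-1}$. Since $p_n(sb)=s_np_n(b)$, the operator $Y_l$ acts over $s$ by $\Phi((s_n^{-1}h)\circ p_n)$. Let $\Psi_l=\psi_l\otimes\cdots\otimes\psi_{m-1}$, and define a probability measure on $B_n$ by $\omega_l(h)=\langle\Phi(h\circ p_n)\Psi_l,\Psi_l\rangle$. If $f$ and $f'$ depend only on the first $l$ increments, then
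\[
\langle Y_lf,f'\rangle=\int\omega_l(s_n^{-1}h)\,f\overline{f'}\,d\mu .
\]
For $q\in Q_n$, condition \eqref{criterion} gives
\[
\|\iota(q)\Psi_l-\Psi_l\|^2\le\sum_{j\ge l}\|\iota(q)\psi_j-\psi_j\|^2\longrightarrow0 .
\]
Hence $\omega_l$ converges to the unique $Q_n$-invariant probability measure $\omega$ on $B_n$. As $\|Y_l\|\le\|h\|_\infty$, the operators $Y_l$ converge weakly to multiplication by the function $\omega(s_n^{-1}h)$. By the facts recalled in Section~\ref{basic}, these continuous functions separate the points of $S_n$. As $n$ and $h$ vary, they generate the Borel $\sigma$-algebra.

Let $T\ne0$ intertwine the actions of $V_\infty$ in two of our representations. Then $T$ intertwines the corresponding operators $Y_l$, and hence the multiplications by all bounded Borel functions. So the two measures are not mutually singular. By Kakutani's theorem they are equivalent, and we may assume them equal. Then $T$ is multiplication by a function. If $T$ commutes with $S_\infty$, this function is invariant under $S_n$, which acts transitively on the first $n$ increments and fixes the others. It is therefore constant, by Kolmogorov's zero-one law.

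Finally, in case (2) we have $\eta(a,v)=\log a$ for $a\in A_\infty$. A nonzero constant thus intertwines $\pi_\lambda^\beta$ and $\pi_{\lambda'}^\beta$ only if $\lambda=\lambda'$.
\end{proof}

\begin{corollary}
For $\mu$ and $\beta$ as above, the commutant of $L^2(\oXi,\beta\times\tau)$ is $L^\infty(\sigma)$, so that \eqref{horocycle} is a multiplicity-free decomposition into irreducible representations. There is no nonzero intertwining operator from $L^2(\oX,\mu)$ to $L^2(\oXi,\beta\times\tau)$.
\end{corollary}

\begin{proof}
On $L^2(\beta)\otimes L^2(\sigma)$, the group $V_\infty$ acts irreducibly on the first factor and trivially on the second. An intertwining operator thus has the form $1\otimes T$. Commuting with $A_\infty$ forces $T$ to commute with all the functions $e^{i\lambda(H)}$, so $T\in L^\infty(\sigma)$. Since $\sigma$ has no atoms, there is no irreducible subrepresentation, and the last claim follows from Theorem~\ref{irreducible}(1).
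\end{proof}

\section{A Multiplicity-Free Plancherel Formula}

To relate the two spaces, we now take independent increments in the group itself, and project the resulting measure to both sides of the double fibration $X\leftarrow G/M\to\Xi$. Recall that $g\xi_o\in\Xi$ is identified with the subset $gNx_o$ of $X$.

\begin{theorem}\label{plancherel}
Let $(\tau,\sigma)$ be a Gaussian pair. There are ergodic $G_\infty$-quasi-invariant probability measures $\mu$ on $\oX$ and $\nu=\beta\times\tau$ on $\oXi$ with the following properties.
\begin{enumerate}
\item There is an equivariant isomorphism of measure spaces $\xi\mapsto x(\xi)$ from $(\oXi,\nu)$ to $(\oX,\mu)$. Almost surely, the distance from $x(\xi)_n$ to the horocycle $\xi_n$ tends to $0$ along a fixed subsequence.
\item The representations $\pi_\lambda^\beta$, $\lambda\in\ga_\infty^*$, are irreducible and pairwise inequivalent.
\item We have $L^2(\oX,\mu)\cong L^2(\oXi,\nu)\cong\int^\oplus_{\ga_\infty^*}\pi_\lambda^\beta\,d\sigma(\lambda)$, and the commutant is $L^\infty(\sigma)$.
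\end{enumerate}
\end{theorem}

\begin{proof}
Put $n_0=0$, $n_1=1$ and $n_{k+1}=n_k+2d_{n_k}$. Passing to this subsequence does not change the projective limits, and in this section we write the index $k$ in place of $n_k$. For $k\ge1$ we then have $V_k^{k+1}=U_k^+\rtimes U_k^-$, where Lemma~\ref{covariant} applies to the action of $G_k$ on each factor.

\smallskip
\emph{Step 1: The probability space.}
The set $V_kN_k$ may be regarded as a conull open subset of $G_k/M_kA_k$. Each of its elements is uniquely a product
\[
z_k=y_0y_1\cdots y_{k-1},\qquad y_j\in V_j^{j+1}\,\theta(V_j^{j+1}).
\]
For $k\ge1$ write $y_k=u_k^+u_k^-w_k$, with $u_k^\pm\in U_k^\pm$ and $w_k\in\theta(V_k^{k+1})$. We take $y_0$ and all the $u_k^\pm$ and $w_k$ to be independent, with strictly positive densities to be chosen in Step~2. Let $H\in\oa$ be independent of them with law $\tau$, and let $H_{(k)}$ be its projection to $\ga_k$. Denote by $\Omega$ the resulting probability space of pairs $(y,H)$, and put $g_k=z_k\exp H_{(k)}$.

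For $g\in G_k$, write $gz_k=z_k'ma$ with $ma\in M_kA_k$. We let $g$ act almost everywhere on $\Omega$ by
\begin{equation}\label{action}
z_k\mapsto z_k',\qquad y_j\mapsto(ma)y_j(ma)^{-1}\quad(j\ge k),\qquad H\mapsto H+\log a .
\end{equation}
This is the left action on the cosets $g_jM_j$, $j\ge k$. Fix compact sets $C_k\subseteq M_kA_k$ which increase to $M_\infty A_\infty$. We will require that
\begin{itemize}
\item[(a)] conjugation by an element of $C_k$ moves each of the laws of $u_k^+$, $u_k^-$ and $w_k$ by less than $2^{-k}$ in total variation.
\end{itemize}
Kakutani's theorem then shows that the measure on $\Omega$ is quasi-invariant.

Put $b_k=z_kb_o$, $\xi_k=g_k\xi_o$ and $\tilde u_k^\pm=z_ku_k^\pm z_k^{-1}$. Then $b_{k+1}=\tilde u_k^+\tilde u_k^-b_k$, so that $b=(b_k)$ lies in $\oV$. Let $\beta$ be its law. Similarly, $\xi=(\xi_k)$ is the point of $\oXi$ with coordinates $(b,H)$, and its law is $\beta\times\tau$. Both maps are equivariant, and $\log a=\eta(g,b)$ in \eqref{action}. We also need the point
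\[
x_k'=z_ku_k^+u_k^-\exp(H_{(k+1)})x_o=\tilde u_k^+\tilde u_k^-\exp(H_{(k+1)}-H_{(k)})\,g_kx_o\in X_{k+1},
\]
which is what $g_{k+1}x_o$ becomes when $w_k=e$. It determines $\tilde u_k^\pm$ and $g_kx_o=p_k(x_k')$.

\smallskip
\emph{Step 2: The choice of the laws.}
The density of $y_0$ is arbitrary. Suppose that the laws of $y_0,\ldots,y_{k-1}$ have been chosen. Using exponential coordinates, regard $\zeta_k=(y_0,\ldots,y_{k-1},H_{(k)})$ as a point of a Euclidean space.

Let the laws of $u_k^+$ and $u_k^-$ run through the sequences of Lemma~\ref{reiter} for $P_k$ and $P_k^-$, respectively. Then the measures $\kappa(\tilde u_k^\pm)=z_k\kappa(u_k^\pm)$ converge in probability to the point masses at $z_kb_o$ and $z_kb_o^-$. These two points determine $z_k$ continuously, since $G_k/M_kA_k$ is the open orbit in $B_k\times B_k$. In turn, $z_k$ and $g_kx_o$ determine $H_{(k)}$ continuously. Also, if $\psi^2$ is the density of $u_k^+$, then the measure $\omega_k=\langle\Phi(\cdot)\psi,\psi\rangle$ on $B_k$ converges to the point mass at $b_o$, and each $p_j$ is continuous at $z_kb_o$. Going far enough along the sequences, we therefore obtain (a) for $u_k^\pm$, together with the following.
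\begin{itemize}
\item[(b)] Outside an event of probability less than $2^{-k}$, the point $(y_0,\ldots,y_{k-1})$ is within $2^{-k}$ of a Borel function of $b_{k+1}$, and $|\zeta_k-f_k(x_k')|<2^{-k}$ for some Borel function $f_k$ on $X_{k+1}$.
\item[(c)] For $j\le k$, the expectation of $\int\operatorname{dist}\big(p_j(z_kb'),b_j\big)\,d\omega_k(b')$ is less than $2^{-k}$.
\end{itemize}
By Lusin's theorem we may take $f_k$ continuous. Starting from $\epsilon_0=1$, choose $0<\epsilon_k\le\epsilon_{k-1}/2$ so that
\begin{itemize}
\item[(d)] outside an event of probability less than $2^{-k}$, the function $f_k$ varies by less than $2^{-k}$ on the closed ball of radius $2\epsilon_k$ about $x_k'$.
\end{itemize}
Finally, choose a law for $w_k$ which satisfies (a), by Lemma~\ref{reiter}, and shrink it by a map $\exp Y\mapsto\exp\delta Y$. This map commutes with conjugation, so (a) is preserved. For small $\delta>0$ we obtain that
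\begin{itemize}
\item[(e)] outside an event of probability less than $2^{-k}$, we have $\operatorname{dist}\big(p_j(g_{k+1}x_o),p_j(x_k')\big)<\epsilon_k$ for all $j\le k+1$.
\end{itemize}

\smallskip
\emph{Step 3: Proof of (1).}
By the Borel--Cantelli lemma, almost surely the estimates in (b), (d) and (e) hold for all large $k$. Since $p_j(x_k')=p_j(g_kx_o)$ for $j\le k$, it follows from (e) that $x_j=\lim_kp_j(g_kx_o)$ exists. This defines an equivariant map $x:\Omega\to\oX$, and we let $\mu$ be its law. Summing the estimates (e), we get for large $k$
\[
\operatorname{dist}(x_k,g_kx_o)\le2\epsilon_k,\qquad\operatorname{dist}(x_{k+1},x_k')\le2\epsilon_k .
\]
The first inequality gives the assertion about distances, because $g_kx_o$ lies on $\xi_k$. The second, with (b) and (d), gives $|\zeta_k-f_k(x_{k+1})|\to0$. Hence $(y,H)$ is almost surely a Borel function of $x$. By (b), the sequence $y$ is almost surely a Borel function of $b$. Thus both $\Omega\to(\oX,\mu)$ and $\Omega\to(\oXi,\nu)$ are isomorphisms.

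\smallskip
\emph{Step 4: The commutant.}
We claim that the commutant of $\pi_\chi^\beta$ is $1\otimes\chi(\ga_\infty)'$ for every $\chi$. Realize $\pi_\chi^\beta$ on functions of $y$. An element $u\in U_k^+$ acts by $u_k^+\mapsto z_k^{-1}uz_k\,u_k^+$, fixes the other variables, and has $\eta(u,\cdot)=0$. As in the proof of Theorem~\ref{irreducible}, for $h\in C(B_j)$ the element $\Phi(h\circ p_j)\in\cL(U_k^+)$ gives an operator $Y_k\in\pi_\chi^\beta(G_\infty)''$. Its compression to the functions of $z_k$ is multiplication by $\int h(p_j(z_kb'))\,d\omega_k(b')$. By (c), $Y_k$ converges weakly to multiplication by $h(b_j)$.

An operator in the commutant is therefore decomposable. It is given by a bounded operator-valued function $T(y)$ such that
\[
T(gy)=\chi(\log a)^{-1}T(y)\chi(\log a)
\]
almost everywhere, in the notation of \eqref{action}. Write $y=(z_k,t)$ with $t=(y_j)_{j\ge k}$. The function
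\[
(z_kma,\,t)\longmapsto\chi(\log a)\,T\big(z_k,(ma)t(ma)^{-1}\big)\,\chi(\log a)^{-1}
\]
is defined almost everywhere on the product of $G_k$ with the space of $t$, and it is invariant under left translations of $G_k$. It thus depends only on $t$. By Fubini's theorem, $T$ does not depend on $z_k$. As $k$ is arbitrary, $T$ is constant by the zero-one law. Taking $g\in A_\infty$, we see that it commutes with $\chi$. This proves the claim.

The choices $\chi=e^{i\lambda}$ and $\chi=e^{i\lambda}\oplus e^{i\lambda'}$ give (2). Taking for $\chi$ the translations on $L^2(\tau)$, and using (1) and \eqref{horocycle}, we get (3). In particular, a bounded invariant function on $\oXi$ is a translation-invariant function of $H$, so it is constant. Hence $\nu$ and $\mu$ are ergodic.
\end{proof}

\noindent\textbf{Remark:} The unitary operator $f\mapsto f(x(\xi))$ is a limit of weighted Radon transforms. Indeed, let $f$ be bounded and continuous on $X_j$. The conditional expectation of $f(p_j(g_kx_o))$ given $\xi_k$ is the integral of $f\circ p_j$ over the horocycle $\xi_k$ against a positive probability density. By Step~3 and martingale convergence, it tends to $f(x(\xi)_j)$ in $L^2(\nu)$.

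\section{The Limit of Helgason's Radon Transforms}

We now show that the transforms of Theorem~\ref{helgason} themselves have a limit. We return to the original indexing of the groups.

\subsection{Two-Sided Measures}
In order to apply the Radon transform of $X_n$ to a function on $\oX$, we need the conditional measures on the copies of $X_n$ to lie in the Lebesgue class.

\begin{definition}
A $G_\infty$-quasi-invariant probability measure $\beta$ on $\oV$ is \textbf{two-sided} if it is also quasi-invariant under right translations by $V_\infty$.
\end{definition}

Equivalently, for each $n$ the measure $\beta$ on $T_n\times V_n$ is equivalent to the product of its marginal $\beta_n$ on $T_n$ with Haar measure, and $\beta_n$ is quasi-invariant under conjugation by $G_n$.

\begin{lemma}
There exist $G_\infty$-ergodic two-sided measures.
\end{lemma}

\begin{proof}
Let $\mu_0$ be a measure on $\oX$ with independent increments for which each $\psi_l$ is $K_l$-invariant. Let $\gamma_l$ be the standard Gaussian measure on $V_l^{l+1}$ in exponential coordinates. Given $x\in\oX$, write $x_l=s_lx_o$, and let $u_l$ be independent with laws $s_l\gamma_ls_l^{-1}$. Let $\gamma^x$ be the law of $b=\cdots u_2u_1u_0\in\oV$, and put $\beta=\int\gamma^x\,d\mu_0(x)$.

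Each $\gamma^x$ is equivalent to the product of its marginal $\gamma_n^x$ on $T_n$ with Haar measure. Since $\gamma_l$ is $K_l$-invariant, we have $g\gamma_n^x=\gamma_n^{gx}$ for $g\in G_n$. As $\mu_0$ is quasi-invariant, $\beta$ is two-sided.

The conditional law of $(x,b)$ given $(x_n,b_n)$ is $G_n$-equivariant, and $G_n$ is transitive on $X_n\times B_n$. So all these conditional expectations of a bounded invariant function are constant. By martingale convergence, so is the function.
\end{proof}

\subsection{Asymptotics of the Radon Transform}
Let $Z_n$ be the dominant unit vector in the line $\ga_n^{n+1}$, for $n\ge1$. The decomposition $V_{n+1}=V_n^{n+1}V_n$ gives
\[
L^2(V_{n+1}\times\ga_{n+1})=L^2(V_n\times\ga_n)\otimes L^2(V_n^{n+1}\times\ga_n^{n+1}).
\]

\begin{lemma}\label{asymptotic}
As $t\to+\infty$, the operators $\Gamma_{tZ_n}^{-1}\cR_{n+1}\Gamma_{tZ_n}$ converge weakly to $\cR_n\otimes1$.
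\end{lemma}

\begin{proof}
Put $U=V_n^{n+1}$, $a_t=\exp tZ_n$ and $\rho=\rho_{n+1}$, so that $\rho|_{\ga_n}=\rho_n$. Write the points of $X_{n+1}$ as $ue^Zx$, with $u\in U$, $Z\in\ga_n^{n+1}$ and $x\in X_n$. The invariant measure is $e^{2\rho(Z)}du\,dZ\,dx$.

Let $f\in C_c^\infty(X_{n+1})$. Translating the variable of integration in \eqref{defR} by $a_t$, we find that the Fourier transform of $\Gamma_{tZ_n}^{-1}\cR_{n+1}\Gamma_{tZ_n}f$ is
\[
I_t(v,\lambda)=\bc_{n+1}(-\lambda)^{-1}\int f(v\,a_tua_t^{-1}e^Zx)\,e_\lambda(ue^Zx)\,e^{2\rho(Z)}\,du\,dZ\,dx .
\]
That of $(\cR_n\otimes1)f$ is
\[
I_\infty(v,\lambda)=\bc_n(-\lambda)^{-1}\int f(ve^Zx)\,e_\lambda(e^Zx)\,dZ\,dx .
\]

Suppose first that $\operatorname{Im}\lambda=\rho$. Write $x=sx_o$ with $s\in N_nA_n$, and conjugate $u$ by $e^Zs$. This gives
\[
e^{2\rho(Z)}\int_Ue_\lambda(ue^Zx)\,du=e_\lambda(e^Zx)\int_Ue_\lambda(ux_o)\,du=e_\lambda(e^Zx)\,\frac{\bc_{n+1}(-\lambda)}{\bc_n(-\lambda)} .
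\]
The second equality follows from the first on putting $Z=0$, integrating over $x\in V_nx_o$ and using \eqref{cfunction}. The case $\lambda=i\rho$ shows that all these integrals converge absolutely. If $v$ stays in a compact set, then the integrand of $I_t$ vanishes unless $(Z,x)$ lies in a compact set independent of $t$. Also $a_tua_t^{-1}\to e$. Hence $I_t\to I_\infty$ pointwise by dominated convergence, and $|I_t|$ is bounded by a polynomial in $|\lambda|$, uniformly in $t$ and locally uniformly in $v$.

Now let $\phi_1\in C_c(V_{n+1})$, and let $\phi_2$ be a polynomial times $e^{-\langle\lambda,\lambda\rangle}$. For each $t\le\infty$, the function $I_t$ is holomorphic in $\lambda$ and polynomially bounded for $\operatorname{Im}\lambda\in[0,1]\rho$. In the integral $\int I_t(v,\lambda)\phi_1(v)\phi_2(\lambda)\,dv\,d\lambda$ over real $\lambda$, we may therefore move the contour to $\operatorname{Im}\lambda=\rho$. It follows that these integrals converge to the one for $t=\infty$. The functions $\phi_1\otimes\phi_2$ span a dense subspace, and all our operators have norm at most $|W_{n+1}|^{1/2}$. This proves the lemma.
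\end{proof}

\subsection{The Radon Transform in Infinite Rank}
A \textbf{fundamental domain} for a Gaussian pair $(\tau,\sigma)$ is a Borel set $F\subseteq\ga_\infty^*$ whose $W_\infty$-translates are disjoint and have $\sigma$-conull union. We show in the appendix that there are Gaussian pairs which have one.

Let $\beta$ be two-sided. Given real numbers $t_n$, put $Z=\sum_{n\ge1}t_nZ_n\in\oa$, and translate $\beta\times\tau$ by $Z$ in the second variable. We denote the resulting measure on $\oV\times\oa$ by $\mu$ when we regard it as a measure on $\oX$, and by $\nu$ when we regard it as a measure on $\oXi$.

For each $n$, this measure is equivalent to the product of Lebesgue measure on $V_n\times\ga_n$ with a $G_n$-quasi-invariant measure in the remaining coordinates. Hence $\mu$ and $\nu$ are quasi-invariant. Multiplication by the square root of the density gives equivalences of $G_n$-representations
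\begin{equation}\label{tensor}
L^2(\oX,\mu)\cong L^2(X_n)\otimes\cK_n,\qquad L^2(\oXi,\nu)\cong L^2(\Xi_n)\otimes\cK_n,
\end{equation}
with the same second factor. Let $R_n:L^2(\oX,\mu)\to L^2(\oXi,\nu)$ be the $G_n$-intertwining operator $\cR_n\otimes1$. We write $\Pi(D)$, $D\subseteq\ga_\infty^*$, for the spectral projections of the translations by $\ga_\infty$ on $L^2(\oXi,\nu)$. They commute with $G_\infty$.

\begin{theorem}\label{radon}
Let $\beta$ be any two-sided measure, and let $(\tau,\sigma)$ be any Gaussian pair with a fundamental domain $F$. Suppose that each $t_n$ is sufficiently large, depending on these data and on $t_1,\ldots,t_{n-1}$. Then for every $w\in W_\infty$, the operators $\Pi(wF)R_n$ converge strongly to a unitary $G_\infty$-intertwining operator
\[
L^2(\oX,\mu)\longrightarrow\Pi(wF)L^2(\oXi,\nu).
\]
Its inverse is the strong limit of the dual transforms $R_n^*$ on $\Pi(wF)L^2(\oXi,\nu)$. In particular,
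\[
L^2(\oX,\mu)\cong\int_F^\oplus\pi_\lambda^\beta\,d\sigma(\lambda)\qquad\text{and}\qquad L^2(\oXi,\nu)\cong\bigoplus_{w\in W_\infty}L^2(\oX,\mu).
\]
\end{theorem}

\begin{proof}
Translating back by $Z$, we identify both Hilbert spaces with $\cH=L^2(\beta\times\tau)$. The representation on the horocycle side becomes \eqref{horocycle}, and the subspaces $\cH_w=\Pi(wF)\cH$ do not depend on $Z$. The operator $R_n$ becomes the conjugate of $\cR_n\otimes1$ by the translation through $\sum_{j<n}t_jZ_j$. It depends only on $t_1,\ldots,t_{n-1}$.

Translations orthogonal to $\ga_n$ act only on the second factor in \eqref{tensor}, and they are fixed by $W_n$. Diagonalize them, and apply \eqref{identities} to each slice of $wF$ in $\ga_n^*$. The $W_n$-translates of such a slice are disjoint. We obtain:
\begin{itemize}
\item[(a)] $R_n^*$ is isometric on $\cH_w$ for every $w\in W_\infty$;
\item[(b)] the space $R_n^*\cH_w$ is the same for all $w\in W_n$;
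\item[(c)] $R_n^*$ maps $\cH$ onto $\cH$.
\end{itemize}
By Lemma~\ref{asymptotic}, $R_{n+1}^*\to R_n^*$ weakly as $t_n\to+\infty$. A weakly convergent family of isometries whose limit is an isometry converges strongly. If $\cD$ denotes the algebraic sum of the $\cH_w$, which is dense, then (a) therefore gives
\begin{equation}\label{strong}
\lim_{t_n\to+\infty}\|R_{n+1}^*\phi-R_n^*\phi\|=0\qquad(\phi\in\cD).
\end{equation}

Fix a dense sequence $(f_j)$ in $\cH$, and put $\cD_0=\emptyset$. When $t_1,\ldots,t_{n-1}$ are known, choose a finite set $\cD_n$ with $\cD_{n-1}\subseteq\cD_n\subseteq\cD$ which contains:
\begin{itemize}
\item[(i)] the vectors $\Pi(wF)f_j$, for $j\le n$ and $w\in W_n$;
\item[(ii)] for each $j\le n$, a vector $\phi$ with $\|R_n^*\phi-f_j\|<2^{-n}$;
\item[(iii)] for each $w\in W_n$ and each $\phi\in\cD_{n-1}\cap\Pi(W_nF)\cH$, a vector $\phi'\in\cH_w$ with $R_n^*\phi'=R_n^*\phi$.
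\end{itemize}
This is possible by (b) and (c). By \eqref{strong}, for all sufficiently large $t_n$ we have $\|R_{n+1}^*\phi-R_n^*\phi\|<2^{-n}$ for every $\phi\in\cD_n$. This is the growth condition in the statement. It implies that
\begin{equation}\label{cauchy}
\|R_m^*\phi-R_n^*\phi\|\le2^{1-n}\qquad(\phi\in\cD_n,\ m\ge n).
\end{equation}
By (a) and (i), the operators $R_n^*$ converge strongly on $\cH_w$ to an isometry $E_w:\cH_w\to\cH$.

We show next that $E_w$ is onto. Given $j\le n$, take $\phi\in\cD_n$ as in (ii). For large $m$ we have $w\in W_m$ and $\phi\in\Pi(W_mF)\cH$. Then (iii) provides $\phi'\in\cD_m\cap\cH_w$ with $R_m^*\phi'=R_m^*\phi$. By \eqref{cauchy},
\begin{align*}
\|E_w\phi'-f_j\|&\le\|E_w\phi'-R_m^*\phi'\|+\|R_m^*\phi-R_n^*\phi\|+\|R_n^*\phi-f_j\|\\
&\le2^{1-m}+2^{1-n}+2^{-n}.
\end{align*}
So the range of $E_w$ is dense, and $E_w$ is unitary.

The contractions $\Pi(wF)R_n$ converge weakly to the unitary operator $E_w^*$, and hence they converge strongly. They intertwine $G_k$ as soon as $n\ge k$, so the limit intertwines $G_\infty$. The two decompositions now follow from \eqref{horocycle}.
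\end{proof}

\section{Spherical Vectors and Reducibility}

Two features of the finite-dimensional theory are lost in the limit. The first is that the components are spherical.

\begin{theorem}\label{nospherical}
Give $\oX$ or $\oXi$ any $G_\infty$-quasi-invariant probability measure. In every direct integral decomposition of its $L^2$ space, almost every component has no nonzero vector fixed by $K_\infty$ or by $N_\infty$.
\end{theorem}

\begin{proof}
By the imprimitivity theorem, the functions supported where $p_m$ is defined form a representation of $G_m$ induced from the amenable group $K_m$ or $M_mN_m$. This representation is tempered. Letting $m\to\infty$, we see that the whole space is tempered for each $G_n$, and hence so is almost every component. A vector fixed by $N_\infty$ is fixed by $G_\infty$, by Moore's theorem \cite[Chapter~2]{Zi}. It thus suffices to exclude a $K_\infty$-fixed unit vector in such a component. Let $\varphi$ be its diagonal matrix coefficient.

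In each of our cases there are compatible homomorphisms $\SL(2r,\R)\to G_\infty$ with finite kernel which map $\SO(2r)$ into $K_\infty$. The restriction to $\SL(2r,\R)$ is tempered. By \cite{CHH}, $|\varphi(g)|$ is at most Harish-Chandra's function $\int(d\,g\omega_r/d\omega_r)^{1/2}d\omega_r$, where $\omega_r$ is the invariant probability measure for $\SO(2r)$ on flags in $\R^{2r}$.

Represent the $r$-dimensional member of a flag as the column space of a $2r\times r$ matrix. Let $y$ be its first row and $Y$ the matrix of its last $2r-2$ rows. The number $\Theta=y(Y^TY)^{-1}y^T$ depends only on the flag. Taking a Gaussian matrix, we see that under $\omega_r$ it is a ratio of $\chi^2$ variables with $r$ and $r-1$ degrees of freedom, so $\Theta\to1$ in probability. The element $g_t=\operatorname{diag}(e^t,e^{-t},1,\ldots,1)$ multiplies $\Theta$ by $e^{2t}$. For $t\ne0$, the measures $\omega_r$ and $g_t\omega_r$ are therefore asymptotically singular, and the bound tends to $0$ as $r\to\infty$. Hence $\varphi(g_t)=0$ for all $t\ne0$, which contradicts continuity.
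\end{proof}

The second is that one measure class carries both Helgason's transform and irreducible principal series. The next theorem explains why Sections 5 and 6 use different measures.

\begin{theorem}\label{reducible}
If $\beta$ is two-sided, then $\pi_\lambda^\beta$ is reducible for every $\lambda\in\ga_\infty^*$.
\end{theorem}

\begin{proof}
Let $\pi^n$ be the principal series of $G_n$ on $L^2(V_n)$ with parameter $\lambda|_{\ga_n}$. The restriction of $\pi_\lambda^\beta$ to $G_n$ is $\pi^n\otimes L^2(T_n,\beta_n)$.

The roots $e_i-e_j$ with $i\in\{1,2\}$ and $j\in\{3,4\}$ define an abelian subgroup of $V_1$. Write its characters as $(\zeta_{ij})$ according to the root spaces, and let it act on $L^2(V_n)$ by right translations. Let $q_n$ be the spectral projection for the set
\[
|\zeta_{13}|\,|\zeta_{24}|>|\zeta_{14}|\,|\zeta_{23}| .
\]
This set is $M_nA_n$-invariant, so $q_n$ is a nonscalar operator commuting with $\pi^n(P_n^-)$. Define $q_n(gb_o^-)=\pi^n(g)q_n\pi^n(g)^{-1}$, and let $\mathcal C$ be the weakly closed convex hull of the $q_1(b)$, $b\in B_1$.

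The set $\mathcal C$ contains no scalar. Indeed, all its elements have the same average under conjugation by $K_1$, namely $\int q_1(b)\,d\omega_{K_1}(b)$. If this were a scalar, then conjugating by $G_1$ would show that the Poisson integral of $q_1(\cdot)$ is constant. So $q_1$ would be that scalar.

On $L^2(V_n)=L^2(V_1^n;L^2(V_1))$ we have $q_n=1\otimes q_1$. By induction in stages, $\pi^n(g)$ acts by a transformation of $V_1^n$, combined with the action on the fibers of elements of the Levi subgroup $G_1M_nA_n$. Hence each $q_n(b)$ is decomposable over $V_1^n$ with values in $\mathcal C$.

Since $\beta$ is two-sided, the image of $\beta_n$ on $V_n^{n+d_n}$ is absolutely continuous. Lemma~\ref{covariant}(1) thus gives a $G_n$-equivariant family of probability measures $\kappa_t$ on $B_n$, defined for almost all $t\in T_n$. The field $t\mapsto\int q_n(b)\,d\kappa_t(b)$ defines a contraction which commutes with $\pi_\lambda^\beta(G_n)$ and is decomposable over $T_1$ with values in $\mathcal C$. The operators with the latter property form a weakly compact set. A weak cluster point as $n\to\infty$ therefore commutes with $G_\infty$ and is not a scalar.
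\end{proof}

\section{Closing Remarks and Open Questions}

Infinite rank is needed even to define $\oXi$. For $G_n=\SO_0(1,n)$, for instance, the stabilizer in $G_n$ of a generic point of $\Xi_{n+1}$ is a maximal compact subgroup. It fixes no point of $\Xi_n$, so there is no equivariant projection.

Theorem~\ref{irreducible} holds under the explicit criterion \eqref{criterion}, but the parameters in Theorems~\ref{plancherel} and~\ref{radon} are chosen recursively. We do not know the optimal growth condition on the $t_n$. We have also not determined the commutant of the reducible principal series in Theorem~\ref{radon}. Finally, we have used only the horospherical projections. It would be interesting to decompose $L^2(\oX)$ for the noncompact forms of the linear-fractional projections of \cite{Ne,Ol}, to which the proof of Theorem~\ref{irreducible} does not apply.

\section{Appendix: Fundamental Domains for the Infinite Weyl Group}

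We construct a Gaussian pair with a fundamental domain. It suffices to find Borel sets $\Omega_n\subseteq\ga_\infty^*$, with $\sigma$-conull union, each of which meets every $W_\infty$-orbit in a finite set. Indeed, almost every orbit is free. From each free orbit which meets some $\Omega_n$, take the first such $n$ and the least point of the intersection in a fixed Borel linear order. These points form a Borel fundamental domain.

\subsection{Root Systems of Type $A$}
Let $(H_j)$ consist of an orthonormal basis of $\ga_1$ and of multiples of the $Z_m$. Choose the multiples recursively, making the variance of $\lambda(Z_m)$ so large that
\[
|\lambda(Z_m)|>10\,\big\|\lambda|_{\ga_m}\big\|
\]
with probability at least $1-2^{-m}$. Let $\Omega_n$ be the set on which this holds for all $m\ge n$. The union of these sets is conull.

Suppose that $\lambda$ and $w\lambda$ lie in $\Omega_n$, where $w\in W_{m+1}$ and $m\ge n$. Then $\lambda|_{\ga_{m+1}}$ makes an angle of less than $6^\circ$ with each of the lines through $Z_m$ and $w^{-1}Z_m$. The orbit $W_{m+1}Z_m$ is the set of vertices of a regular simplex of dimension at least $5$, so $wZ_m=Z_m$. That is, $w\in W_m$. By descending induction, $w$ lies in the finite group $W_n$.

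\subsection{The Remaining Root Systems}
Here $W_\infty$ acts on the coordinates $\lambda_j=\langle\lambda,e_j\rangle$ by finitely supported signed permutations. Let $y_k$ and $\epsilon_k$, $k\ge1$, be independent centered Gaussians, put $y_0=0$, and let $\sigma$ be the law of
\[
\lambda_{2k-1}=y_k,\qquad\lambda_{2k}=2y_k+y_{k-1}+\epsilon_k .
\]
This change of variables and its inverse are given by banded matrices, so $\sigma$ belongs to a Gaussian pair. Give $\epsilon_k$ variance $1$, and let the variances of the $y_k$ grow so fast that, almost surely,
\[
|y_k|>10|y_{k-1}|>10|\epsilon_k|
\]
for all large $k$. For $n\ge2$, let $\Omega_n$ be the set on which this holds for all $k\ge n$, and on which $|\lambda_j|<|y_n|$ for all $j<2n-1$. The union of these sets is conull.

On $\Omega_n$, the numbers $|\lambda_j|$ with $j\ge2n-1$ increase strictly and exceed all the earlier ones. If $\lambda$ and $w\lambda$ lie in $\Omega_n$, it follows that $w$ can only change the signs of these coordinates. But for $k\ge n$ we have $\lambda_{2k-1}\lambda_{2k}>0$, and
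\[
\lambda_{2k-1}\lambda_{2k+1}>0\quad\text{if and only if}\quad|\lambda_{2k+2}|>2|\lambda_{2k+1}| .
\]
So $w$ changes either all of these signs or none. Being finitely supported, it changes none, and it lies in a finite group which depends only on $n$.

\end{document}
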